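\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\dk}{\,\frac{dk}{2\pi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfd}{\mathsf d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Superdiffusion transition for a noisy harmonic chain]{Superdiffusion transition for a noisy harmonic chain in a magnetic field: the direct hydrodynamic limit}
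\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study, on the space scale $N$, an infinite chain of charged harmonic oscillators in a magnetic field $B_N$, perturbed by a conservative noise. The $5/6$-fractional diffusion of its energy, and the transition to the exponent $3/4$ at $B_N\asymp N^{-1/2}$, have so far been obtained from a phonon Boltzmann equation. We derive them directly from the microscopic dynamics, without weakening the noise, as a law of large numbers at each fixed time. The only assumption on the initial configuration is a bound on its energy. The exponent $5/6$ persists as long as $B_N=o(N)$, and a second transition, to ordinary diffusion, occurs at $B_N\asymp N$. At zero field we also obtain the law of large numbers for the momentum exchange model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

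Energy is expected to spread superdiffusively in unpinned chains of Fermi--Pasta--Ulam--Tsingou type, and nonlinear fluctuating hydrodynamics \cite{S14} predicts fractional equations for its profile. Most rigorous results concern harmonic chains in which a conservative noise replaces the nonlinearity \cite{BBO09}. Even for these chains, the known fractional limits describe the \emph{expected} energy, and several of them pass through a kinetic equation.

This paper is about the charged chain of \cite{SS18,SSS19,C22}. The particle $x\in\Z$ has displacement $q_x$ and velocity $p_x$ in the plane, which we identify with $\CC$. With $r_x=q_{x+1}-q_x$, the equations of motion in a perpendicular magnetic field $B$ are
\begin{equation}\label{det}
\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=r_x-r_{x-1}-iBp_x .
\end{equation}
A noise of strength $\gamma$ acts on each pair of neighbouring velocities and preserves their sum and their kinetic energy.

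\subsection*{The chain without field}
In the weak noise limit the energy obeys a linear Boltzmann equation \cite{BOS10}, whose large scale limit is a $3/4$-fractional diffusion \cite{JKO09}. Jara, Komorowski and Olla \cite{JKO15} then obtained this diffusion in one step for the expected profile; see also \cite{BGJ16,KO16}, and \cite{KO26} for open chains. They left open the convergence in probability. Laws of large numbers are known for diffusive chains \cite{B07,KOS26}, and \cite{KOS26} mentions the momentum conserving case as a further problem.

\subsection*{The chain in a field}
For fixed $B\ne0$, Saito, Sasada and Suda \cite{SSS19} carried out the two steps and found the exponent $5/6$. Cane \cite{C22} inserted the field $BN^{-\delta}$, $\delta\ge0$, into their Boltzmann equation and discovered a transition at $\delta=1/2$, described by an interpolating L\'evy process. In both works the noise is sent to zero before the hydrodynamic limit is taken. To our knowledge no one step limit has been proved in a magnetic field, even for the expected energy.

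\subsection*{Contribution}
We prove the hydrodynamic limit for the microscopic chain itself, in probability and at fixed times. For fixed $\gamma$ and $B_N=BN^{-\delta}$, where $B>0$ and $\delta$ is any real number, the thermal energy evolves as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l}
field & time scale & generator of the limit\\ \hline
$\delta>1/2$ & $N^{3/2}$ & $-(8\gamma)^{-1/2}(-\Delta)^{3/4}$\\
$\delta=1/2$ & $N^{3/2}$ & Fourier multiplier $-\Phi_{\gamma,\gamma^2B}$, see \eqref{Phi}\\
$-1<\delta<1/2$ & $N^{(5-\delta)/3}$ & $-\frac13(\gamma^2B)^{-1/3}(-\Delta)^{5/6}$\\
$\delta=-1$ & $N^2$ & diffusion coupled to transport, see \eqref{system}\\
$\delta<-1$ & $N^2$ & $\gamma\Delta$
\end{tabular}
\end{center}
The first three lines follow from Theorem \ref{thmA}, which also allows any bounded noise strength $\gamma_N$ with $\gamma_NN\to\infty$. It includes the nearest neighbour momentum exchange model, and so answers the question of \cite{JKO15,KOS26} for that model. The last two lines follow from Theorem \ref{thmB}. Both theorems hold uniformly over all initial configurations of bounded energy. In this generality a part of the energy is carried by a deterministic damped wave, whose dissipation is a source for the limit equation. Corollary \ref{cor} gives the usual Cauchy problem when very long waves carry no initial energy.

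The proof uses two explicit quadratic functions of the configuration. Both are close to a Fourier mode of the energy, and a linear combination of their It\^o formulas is a closed equation. The fluctuations are then controlled by second moments and the pathwise conservation of energy.

Several ingredients have precedents. The splitting into mechanical and thermal energy is used in \cite{KO16,KOS18}. Our quadratic functions rest on a renewal structure of the kind that Lukkarinen \cite{L14} found for velocity flips. They are microscopic analogues of Mellet's auxiliary test functions \cite{M10}, and quadratic correctors also appear in \cite{BGJ16}.

\subsection*{Structure of the paper}
Sections \ref{s:not} and \ref{s:dyn} contain the notations and the model, and Section \ref{s:prev} reviews the closest results. Our results are stated in Section \ref{s:res} and proved in Section \ref{s:proof}. Three computations are deferred to the appendices.

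\section{Notations}\label{s:not}

Let $\T=[-\pi,\pi)$ and $\Hc=\ell^2(\Z;\CC^2)$, with a scalar product that is antilinear in the first variable. We write $\psi=(r,p)\in\Hc$ and $(\tau_x\psi)_y=\psi_{y-x}$. For $k\in\R$ we set
\[
\hat\psi(k)=\Big(\sum_x r_xe^{-ikx},\ i\sum_xp_xe^{-ik(x-1/2)}\Big).
\]
Then $\|\psi\|^2=\int|\hat\psi|^2\dk$ over any interval of length $2\pi$. For a finite measure on $\R$ we put $\hat\mu(\xi)=\int e^{i\xi u}\mu(du)$ and $\la\mu,F\ra=\int F\,d\mu$. The Hilbert--Schmidt norm of a matrix is $|\cdot|$, and operator norms are denoted by $\|\cdot\|$.

The time $T>0$ is fixed and arbitrary. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $T$, on a fixed wave number $\xi$ and on the sequences of parameters. They do not depend on $N$, $k$, $t$ or the initial configuration, and $N$ is always taken large enough.

\section{Microscopic dynamics}\label{s:dyn}

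\subsection{Deterministic and stochastic dynamics}
By complex conjugation we may assume that $B\ge0$. Equation \eqref{det} reads $\dot\psi=A\psi$, where $A$ is bounded and skew-adjoint on $\Hc$. Let
\[
g_x=2^{-1/2}(0,\delta_{x+1}-\delta_x),\qquad \Pi_x\psi=\la g_x,\psi\ra g_x,\qquad M=A-2\gamma\sum_x\Pi_x .
\]
Note that $0\le\sum_x\Pi_x\le2$. The dynamics is
\begin{equation}\label{sde}
d\psi=M\psi\,dt-2\sum_x\Pi_x\psi(t-)\,d\zeta_x(t),\qquad \psi(0)=\psi_0,
\end{equation}
with one of the following two noises.
\begin{itemize}
\item[(R)] $\zeta_x=i\sqrt\gamma\,w_x$, where the $w_x$ are independent real Brownian motions. The noise has generator $\gamma\mathcal S$, where $\mathcal S=\frac12\sum_xY_x^2$ and $Y_x$ is the vector field $-2i\Pi_x\psi$, which rotates $p_{x+1}-p_x$. This is the model of \cite{SSS19,C22}.
\item[(E)] $\zeta_x(t)=\mathsf N_x(\gamma t)-\gamma t$, where the $\mathsf N_x$ are independent Poisson processes of rate one. The velocities $p_x$ and $p_{x+1}$ are exchanged at rate $\gamma$. For $B=0$ and real data this is the momentum exchange model.
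\end{itemize}
Equation \eqref{sde} is linear with bounded coefficients, so Picard iteration gives a unique solution in $\Hc$. It\^o's formula (see \eqref{ito} with $K=I$) gives $\|\psi(t)\|=\|\psi_0\|$ almost surely.

\subsection{Averaged dynamics}
For deterministic $\psi_0$ we put
\[
m(t)=\E\psi(t)=e^{tM}\psi_0,\qquad \phi(t)=\psi(t)-m(t).
\]
Let $\omega(k)=2\sin(k/2)$ and $z(k)=\gamma\omega(k)^2+iB$. In Fourier variables
\[
M(k)=\begin{pmatrix}0&\omega\\-\omega&-z\end{pmatrix},\qquad
\hat g_0=\begin{pmatrix}0\\ \omega/\sqrt2\end{pmatrix},\qquad
M(k)+M(k)^*=-4\gamma\hat g_0\hat g_0^* .
\]
Thus $e^{tM(k)}$ is a contraction. The eigenvalues of $M(k)$ solve $\nu^2+z\nu+\omega^2=0$, which has no root on the imaginary axis if $\omega\ne0$. In that case $e^{tM(k)}$ decays exponentially. It follows that
\begin{equation}\label{diss}
4\gamma\int_t^\infty\sum_x|\la g_x,e^{sM}f\ra|^2ds=\|e^{tM}f\|^2,\qquad
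4\gamma\int_0^\infty e^{sM(k)}\hat g_0\hat g_0^*e^{sM(k)^*}ds=I
\end{equation}
for $f\in\Hc$ and $\omega(k)\neq0$.

\subsection{Energy distribution}
We define $\pi_N[\psi]=\sum_x|\psi_x|^2\delta_{x/N}$. The dynamics is linear, so we may divide the physical configuration by $\sqrt{2N}$. Then $\pi_N[\psi]$ is the usual empirical energy measure, and $\|\psi_0\|\le1$ means that the physical energy is at most $N$. Put
\[
G_x=4\gamma|\la g_x,\psi\ra|^2,\qquad D_x=4\gamma|\la g_x,m\ra|^2 .
\]
On a time scale $T_N$, the energy lost by the damped wave $m$ is described by
\[
\Dc_N(t)=T_N\sum_xD_x(T_Nt)\,\delta_{x/N}.
\]
By \eqref{diss}, $\int_0^\infty\la\Dc_N(t),1\ra dt=\|\psi_0\|^2$.

\section{Review of previous results}\label{s:prev}

The results of this section serve for comparison and are not used in the proofs.

\subsection{Limits in two steps}
If the noise has strength $\varepsilon\gamma$ and space and time are both scaled by $\varepsilon^{-1}$, the averaged Wigner distribution converges to the solution $f_B$ of a linear Boltzmann equation \cite{BOS10,SSS19}. Let $B_N=BN^{-\delta}$ with $\delta\ge0$, and let $\beta_\delta=\max\{3/2,(5-\delta)/3\}$. For smooth compactly supported data varying on the scale $N$, it is proved in \cite[Sec.~5.2]{C22} that $f_{B_N}(N^{\beta_\delta}t,Nu,\cdot)$ converges. The limit is governed by a multiple of $(-\Delta)^{3/4}$ if $\delta>1/2$, by a multiple of $(-\Delta)^{5/6}$ if $\delta<1/2$, and by an interpolating L\'evy generator if $\delta=1/2$.

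\subsection{Limits in one step}
Let $B=0$. In our normalization, \cite{JKO15} assumes that
\begin{equation}\label{JKO}
\sup_N\int_\T\big(\E|\hat\psi_0(k)|^2\big)^2dk<\infty .
\end{equation}
It proves that $\E\pi_N[\psi(N^{3/2}t)]$, integrated in time against a test function, converges to the solution of the $3/4$-fractional equation. That work allows general exponentially decaying interactions, which we do not consider. The law of large numbers of \cite{KOS26} concerns a pinned chain with velocity flips. It is also integrated in time, and it assumes a fourth moment bound on the Fourier transform of the data.

\section{Statement of the results}\label{s:res}

From now on $B=B_N$ and $\gamma=\gamma_N$ may depend on $N$. Let $(P_t)_{t\ge0}$ be probability measures on $\R$. We say that \emph{the hydrodynamic limit holds with time scale $T_N$ and kernel $P$} if, for every $T>0$ and every continuous $F$ vanishing at infinity,
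\begin{equation}\label{HL}
\lim_{N\to\infty}\sup_{\|\psi_0\|\le1}\ \sup_{t\le T}\
\E\Big|\Big\la\pi_N[\psi(T_Nt)]-\pi_N[m(T_Nt)]-\int_0^tP_{t-s}*\Dc_N(s)\,ds,\ F\Big\ra\Big|^2=0 .
\end{equation}
Only the first of these three measures is random.

\subsection{Transition between the two fractional regimes}
For $\sigma,\alpha\ge0$, not both zero, let $\Phi_{\sigma,\alpha}(0)=0$ and, for $\xi\neq0$,
\begin{equation}\label{Phi}
\Phi_{\sigma,\alpha}(\xi)=\frac{\xi^2}{2\pi}\int_\R\frac{y^2}{q(y)}\,dy,\qquad q(y)=y^4+i\alpha\xi y+\sigma^2\xi^2 .
\end{equation}

\begin{proposition}\label{propPhi}
Let $\xi\ne0$ and let $a$ be the positive root of $a^6-4\sigma^2\xi^2a^2=\alpha^2\xi^2$. Then
\[
\Phi_{\sigma,\alpha}(\xi)=\frac{\xi^2a^3}{3a^4-4\sigma^2\xi^2}>0 .
\]
The function $\Phi_{\sigma,\alpha}$ is continuous on $\R$ and tends to infinity with $|\xi|$. Moreover
\[
\Phi_{\sigma,0}(\xi)=(8\sigma)^{-1/2}|\xi|^{3/2},\qquad \Phi_{0,\alpha}(\xi)=\tfrac13\alpha^{-1/3}|\xi|^{5/3}.
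\]
\end{proposition}

This is proved in Appendix \ref{a:Phi}. Our main result is the following.

\begin{thm}\label{thmA}
Consider either noise. Assume that $\gamma_N>0$ is bounded and put $n=\gamma_NN$. Let $\kappa_N\to0$ be positive numbers such that
\begin{equation}\label{scal}
\sigma_N:=\frac1{n\kappa_N^2}\to\sigma,\qquad \alpha_N:=\frac{B_N}{n\kappa_N^3}\to\alpha,\qquad (\sigma,\alpha)\in[0,\infty)^2\setminus\{(0,0)\}.
\end{equation}
Then $\hat P_t=\exp(-t\Phi_{\sigma,\alpha})$ defines probability measures, and the hydrodynamic limit \eqref{HL} holds with time scale $T_N=\gamma_NN^2\kappa_N$ and kernel $P$.
\end{thm}

If $n\to\infty$ and $B_N=o(n)$, then $\kappa_N=\max\{n^{-1/2},(B_N/n)^{1/3}\}$ satisfies \eqref{scal} along subsequences. The transition takes place when $\alpha_N\sigma_N^{-3/2}=B_N\sqrt{\gamma_NN}$ is of order one. The first three lines of the table in the introduction correspond to $\kappa_N=\gamma^{-1}N^{\beta_\delta-2}$, with $\beta_\delta=\max\{3/2,(5-\delta)/3\}$. They give $(\sigma,\alpha)=(\gamma,0)$, $(\gamma,\gamma^2B)$ and $(0,\gamma^2B)$ respectively. The constant $(8\gamma)^{-1/2}$ agrees with the bulk coefficient in \cite{KO26}.

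\begin{rmk}
At $\delta=1/2$, the long phonons of the Boltzmann equation have rescaled velocity $v_B=k/\sqrt{k^2+B^2/4}$ and scattering rates $R_\pm=\gamma k^2\pm\gamma Bkv_B/2$. Since $R_+R_-=\gamma^2k^4v_B^2$,
\[
\sum_\pm\frac{\pm iv_B\xi R_\pm}{R_\pm\pm iv_B\xi}=\frac{2\gamma k^2\xi^2}{\gamma^2k^4-i\gamma Bk\xi+\xi^2},
\quad\text{so}\quad
\Phi_{\gamma,\gamma^2B}(\xi)=\frac12\sum_\pm\int_\R\frac{R_\pm v_B^2\xi^2}{R_\pm^2+v_B^2\xi^2}\dk .
\]
The jumps of the limit process are therefore the free flights of these phonons. This is the interpolation mechanism found in \cite{C22}. We do not rely on the numerical constants given there.
\end{rmk}

\subsection{Transition to ordinary diffusion}
For $b\in(0,\infty]$ let $R(k)=2\gamma\omega(k)^4/b^2$ and $v(k)=2\sin(k)/b$. Consider the following system for $\rho(t,u)$ and $f(t,u,k)$:
\begin{equation}\label{system}
\partial_t\rho=\gamma\partial_u^2\rho+\int_\T R\,(f-\rho)\dk,\qquad
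\partial_tf=v\,\partial_uf+R\,(\rho-f),
\end{equation}
with $\rho(0)=\delta_0$ and $f(0)=0$. It describes a particle which alternates between Brownian motion and free flights. The law of its position is $P_t=\rho(t)+\int_\T f(t,\cdot,k)\dk$. For $b=\infty$ this is the heat kernel.

\begin{thm}\label{thmB}
Consider the noise {\rm(R)} with fixed $\gamma>0$, and assume that $B_N/N\to b\in(0,\infty]$. Then the hydrodynamic limit \eqref{HL} holds with time scale $T_N=N^2$ and the kernel $P$ given by \eqref{system}.
\end{thm}

For the model of \cite{SSS19,C22} at fixed noise strength, the two theorems cover every sequence of fields, up to extraction. The term $\gamma\partial_u^2\rho$ is the transport of energy by the noise itself, which is absent from the Boltzmann equation.

\subsection{The Cauchy problem}

\begin{cor}\label{cor}
In the setting of Theorem \ref{thmA}, let $\psi_0=\psi_0^N$ be deterministic, or random and independent of the noise. Assume that $\pi_N[\psi_0]$ converges weakly in probability to a deterministic finite measure $\mu$, and that
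\begin{equation}\label{low}
\int_{|k|\le L\kappa_N}|\hat\psi_0(k)|^2dk\to0\quad\text{in probability, for every }L>0 .
\end{equation}
Then $\pi_N[\psi(T_Nt)]\to P_t*\mu$ weakly in probability, for every $t>0$. The conclusion can fail if \eqref{low} is assumed for a single value of $L$, however large.

The same convergence holds in the setting of Theorem \ref{thmB}, if $r(0)=0$ and \eqref{low} holds with $\kappa_N=1/N$.
\end{cor}

By the Cauchy--Schwarz and Markov inequalities, \eqref{JKO} implies \eqref{low}.

\section{Proof of Theorem \ref{thmA}, Theorem \ref{thmB} and Corollary \ref{cor}}\label{s:proof}

\subsection{Quadratic functions of the configuration}\label{s:quad}
Let $\|\psi_0\|\le1$, so that $\sum_xG_x\le8\gamma$. Fix $\xi\ne0$ and put $\eta=\xi/N$. The subscripts $\pm$ denote evaluation at $k\pm\eta/2$. A bounded measurable $2\times2$ matrix function $K(k)$, $k\in\T$, is the \emph{symbol} of the operator $K$ defined by
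\[
\widehat{K\psi}(k+\eta/2)=K(k)\,\hat\psi(k-\eta/2).
\]
We have $K\tau_x=e^{i\eta x}\tau_xK$. The adjoint $K^*$ is of the same type, with $-\eta$ in place of $\eta$ and with symbol $K(k)^*$. We set
\begin{gather*}
\Theta^K(t)=\big(\la\psi,K\psi\ra-\la m,Km\ra\big)(T_Nt),\qquad h^K=(1-\Pi_0)Kg_0,\qquad
Q[h]=\sum_xG_x|\la\tau_xh,\psi\ra|^2,\\
\varrho(t)=\sum_xe^{i\eta x}|\la g_x,\psi(T_Nt)\ra|^2,\qquad \Dc(t)=\widehat{\Dc_N(t)}(\xi).
\end{gather*}
Then $Q[h]\le8\gamma\|h\|^2$, $|\varrho|\le2$ and $\int_0^\infty|\Dc|\,dt\le1$. We write $X\approx X'$ if $\E|X(t)-X'(t)|^2\to0$ as $N\to\infty$, uniformly in $t\le T$ and $\|\psi_0\|\le1$.

The operator $(J\psi)_x=(e^{i\eta x}r_x,e^{i\eta(x-1/2)}p_x)$ has symbol $I$, and $\la\psi,J\psi\ra=\widehat{\pi_N[\psi]}(\xi)+O(|\eta|)$. To prove \eqref{HL} it suffices to show that, for every $\xi\neq0$,
\begin{equation}\label{goal}
\Theta^J(t)\approx\int_0^t\hat P_{t-s}(\xi)\,\Dc(s)\,ds .
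\end{equation}
Indeed, the three measures in \eqref{HL} have mass at most one. Fourier inversion and dominated convergence then give \eqref{HL} for Schwartz functions $F$, and uniform approximation gives the general case.

\begin{lemma}\label{lemIto}
The following hold for both noises and for any $\eta$, including $\eta=0$.
\begin{itemize}
\item[i)] For all $t\geq 0$, $\ \E\|K\phi(t)\|^2\le2\int_\T|K(k)|^2\dk\ $ and $\ \E|\Theta^K(t)|^2\le8\int_\T|K(k)|^2\dk$.
\item[ii)] If $K$ is a $C^1$ function of time, then
\begin{equation}\label{ito}
d\la\psi,K\psi\ra=\la\psi,(\dot K+M^*K+KM)\psi\ra dt+\la g_0,Kg_0\ra\sum_xe^{i\eta x}G_x\,dt+d\Nc^K,
\end{equation}
where $\Nc^K$ is a martingale with $\E|\Nc^K(t)|^2\le2\,\E\int_0^t\big(Q[h^K]+Q[h^{K^*}]\big)ds$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\phi(t)=-2\sum_x\int_0^te^{(t-s)M}\Pi_x\psi(s-)\,d\zeta_x(s)$. The It\^o isometry and the second identity in \eqref{diss} give
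\[
\E\|K\phi(t)\|^2=\int_0^t\sum_x\E G_x(s)\,\|Ke^{(t-s)M}g_0\|^2ds\le8\gamma\int_0^\infty\|Ke^{sM}g_0\|^2ds=2\int_\T|K(k)|^2\dk .
\]
The second bound in i) follows from $\Theta^K=\la\psi,K\phi\ra+\la K^*\phi,m\ra$.

For either noise, the It\^o correction in the drift is $4\gamma\sum_x\la\psi,\Pi_xK\Pi_x\psi\ra=\sum_xG_x\la g_x,Kg_x\ra$, and
\[
d\Nc^K=-2\sum_x\Big(\la\psi,(1-\Pi_x)K\Pi_x\psi\ra\,d\zeta_x+\la\psi,\Pi_xK(1-\Pi_x)\psi\ra\,d\bar\zeta_x\Big).
\]
The terms $\Pi_xK\Pi_x$ drop out of the martingale. For (R) this is because $\zeta_x+\bar\zeta_x=0$, and for (E) they cancel against the quadratic part of the jumps. Finally $\la g_x,Kg_x\ra=e^{i\eta x}\la g_0,Kg_0\ra$ and $(1-\Pi_x)Kg_x=e^{i\eta x}\tau_xh^K$, and similarly for $K^*$. This proves ii).
\end{proof}

For $\lambda\ge0$ we introduce the \emph{corrector}
\[
O_\lambda=4\gamma\int_0^\infty e^{-\lambda t}e^{tM^*}\Big(\sum_xe^{i\eta x}\Pi_x\Big)e^{tM}dt,\qquad c_\lambda=1-\la g_0,O_\lambda g_0\ra .
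\]
By \eqref{diss} and the Cauchy--Schwarz inequality, the integral converges weakly and $\|O_\lambda\|\le1$. The adjoint $O_\lambda^*$ is the corrector for $-\xi$. The symbol is
\begin{equation}\label{symb}
O_\lambda(k)=2\gamma\omega_+\omega_-\int_0^\infty e^{-\lambda t}e^{tM_+^*}\diag(0,1)\,e^{tM_-}dt .
\end{equation}
Since $M^*O_\lambda+O_\lambda M=\lambda O_\lambda-4\gamma\sum_xe^{i\eta x}\Pi_x$, formula \eqref{ito} gives the exact identity
\begin{equation}\label{key}
\Theta^{O_\lambda}(t)=\lambda T_N\int_0^t\Theta^{O_\lambda}ds-4\gamma T_Nc_\lambda\int_0^t\varrho\,ds+\int_0^t\Dc\,ds+\Nc^{O_\lambda}(T_Nt).
\end{equation}

We now compute $O_0(k)=(O_{ij})$. Put
\begin{gather*}
\sfp=\omega_+\omega_-=2\cos\tfrac\eta2-2\cos k,\qquad \sfs=\omega_+^2+\omega_-^2,\qquad \sfd=\omega_+^2-\omega_-^2=4\sin k\sin\tfrac\eta2,\\
Z=2\gamma\sfp^2+iB\sfd,\qquad \Lambda=\gamma\sfs Z+\sfd^2 .
\end{gather*}
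For $\sfp\ne0$, the equation $M_+^*O_0+O_0M_-=-2\gamma\sfp\diag(0,1)$ reads
\begin{align*}
\omega_+O_{21}+\omega_-O_{12}&=0,& z_-O_{12}+\omega_+O_{22}&=\omega_-O_{11},\\
\bar z_+O_{21}+\omega_-O_{22}&=\omega_+O_{11},& \gamma\sfs O_{22}-\omega_+O_{12}-\omega_-O_{21}&=2\gamma\sfp .
\end{align*}
By the first equation, $O_{12}=\omega_+j$ and $O_{21}=-\omega_-j$ for some $j$. Eliminating $O_{11}$ gives $Zj+\sfd O_{22}=0$. Hence
\begin{equation}\label{explicit}
j=-\frac{2\gamma\sfp\sfd}\Lambda,\qquad O_{22}=\frac{2\gamma\sfp Z}\Lambda=1-\frac{\sfd^2}\Lambda-\epsilon,\qquad O_{11}=\frac{\omega_+}{\omega_-}(O_{22}+z_-j),
\end{equation}
where $\epsilon=\gamma(\omega_+-\omega_-)^2Z/\Lambda$. As $\re Z\ge0$ and $|\omega_+-\omega_-|\le|\eta|$, we have
\begin{equation}\label{eps}
|\Lambda|\ge\max\{\gamma\sfs|Z|,\sfd^2\},\qquad |\epsilon|\le\min\{2,\eta^2/\sfs\}.
\end{equation}
In particular $|\sfp\epsilon|\le\eta^2$ and $|\omega_-\epsilon|\le2|\eta|$. We use $\int_\T\frac\sfp2\dk=\cos\frac\eta2$ and $h^{O_0}=(O_0-J)g_0+(J-1)g_0+c_0g_0$ to obtain
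\begin{align}
c_0&=1-\cos\frac\eta2+\int_\T\frac\sfp2\Big(\frac{\sfd^2}\Lambda+\epsilon\Big)\dk,\label{c0}\\
\widehat{h^{O_0}}(k+\eta/2)&=-\frac1{\sqrt2\,\Lambda}\big(2\gamma\sfp^2\sfd,\ \omega_-\sfd^2\big)+O(|\eta|+|c_0|).\label{h0}
\end{align}

\subsection{Proof of Theorem \ref{thmA}}
We write $\kappa=\kappa_N$ and $\Phi=\Phi_{\sigma,\alpha}$. By \eqref{scal},
\begin{equation}\label{orders}
|\eta|\lesssim\frac1n\lesssim\kappa^2,\qquad \frac Bn\lesssim\kappa^3,\qquad \gamma T_N=n^2\kappa\gtrsim\kappa^{-3},\qquad \gamma T_N\eta^2\lesssim\kappa,\qquad \kappa N\to\infty .
\end{equation}
The following deterministic estimates are proved in Appendix \ref{a:corr}.

\begin{lemma}\label{lemCorr}
Under the assumptions of Theorem \ref{thmA}:
\begin{itemize}
\item[i)] for $k\in\T\setminus\{0\}$, $\ \|O_0(k)-I\|\lesssim\kappa/|k|\ $ and $\ O_{1/T_N}(k)\to I$;
\item[ii)] $2\gamma T_Nc_0\to\Phi(\xi)\ $ and $\ 2\gamma T_Nc_{1/T_N}\to1+\Phi(\xi)$;
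\item[iii)] for $\lambda\in\{0,1/T_N\}$, the functions $y\mapsto n\kappa\,\widehat{h^{O_\lambda}}(\kappa y)\mathbf 1_{\kappa y\in\T}$ converge in $L^2(\R;\CC^2)$.
\end{itemize}
\end{lemma}

By \eqref{diss}, $4\gamma|\la g_x,e^{tM}g_0\ra|^2$ is a probability density on $[0,\infty)\times\Z$. If $(\vartheta,X)$ has this density, then
\begin{equation}\label{walk}
c_\lambda=\mathbf E\big[1-e^{-\lambda\vartheta+i\eta X}\big].
\end{equation}
So $\exp(-2\gamma T_Nc_0t)$, as a function of $\xi$, is the characteristic function of a compound Poisson law. By ii) and L\'evy's continuity theorem, $e^{-t\Phi}$ is a characteristic function.

\medskip\noindent\emph{Step 1: a closed equation.}
Let $\Nc_l(t)=\Nc^{O_{l/T_N}}(T_Nt)$ for $l=0,1$. Lemma \ref{lemCorr} i), Lemma \ref{lemIto} i) and dominated convergence give $\Theta^{O_{l/T_N}}\approx\Theta^J$. Thus \eqref{key} becomes
\[
\Theta^J(t)\approx l\int_0^t\Theta^Jds-2\big(l+\Phi(\xi)\big)\int_0^t\varrho\,ds+\int_0^t\Dc\,ds+\Nc_l(t),\qquad l=0,1 .
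\]
We eliminate $\varrho$ between these two relations:
\begin{equation}\label{closed}
\Theta^J(t)\approx-\Phi(\xi)\int_0^t\Theta^Jds+\int_0^t\Dc\,ds+\big(1+\Phi(\xi)\big)\Nc_0(t)-\Phi(\xi)\Nc_1(t).
\end{equation}
By Gronwall's lemma, \eqref{goal} will follow once we know that $\Nc_0\approx0$ and $\Nc_1\approx0$.

\medskip\noindent\emph{Step 2: the expected thermal energy is spread out.}
Taking expectations in \eqref{closed} removes the martingales. Therefore
\[
\E\Theta^J(t)-\int_0^te^{-(t-s)\Phi(\xi)}\Dc(s)\,ds\to0
\]
uniformly in $t\le T$ and $\psi_0$. Let $\theta_x(t)=\E|\phi_x(T_Nt)|^2$, so that $\sum_x\theta_x\le1$. Since $\E\Theta^J=\E\la\phi,J\phi\ra$, we obtain for every $\xi\ne0$
\[
\limsup_N\sup_{\psi_0}\int_0^T\Big|\sum_xe^{i\xi x/N}\theta_x(t)\Big|dt\le\min\{T,1/\Phi(\xi)\}.
\]
Fix $L>0$. As soon as $\kappa N\ge L$,
\[
\frac1{1+\kappa^2x^2}\le\frac1{1+L^2x^2/N^2}=\frac1{2L}\int_\R e^{-|\xi|/L}e^{i\xi x/N}d\xi .
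\]
By Fatou's lemma,
\[
\limsup_N\sup_{\psi_0}\int_0^T\sup_y\sum_x\frac{\theta_x(t)}{1+\kappa^2(x-y)^2}\,dt\le\frac12\int_\R e^{-|\xi|}\min\{T,1/\Phi(L\xi)\}\,d\xi .
\]
The right side tends to zero as $L\to\infty$. Hence
\begin{equation}\label{spread}
\lim_N\sup_{\psi_0}\int_0^T\sup_y\sum_x\frac{\theta_x(t)}{1+\kappa^2(x-y)^2}\,dt=0 .
\end{equation}

\medskip\noindent\emph{Step 3: the martingales vanish.}
By Lemma \ref{lemIto} ii) it is enough to prove that
\begin{equation}\label{Qsmall}
\sup_{\psi_0}\E\int_0^{TT_N}Q[h]\,dt\to0
\end{equation}
for every sequence $h$ with the property in Lemma \ref{lemCorr} iii). We have $Q[h+h']\le2Q[h]+16\gamma\|h'\|^2$ and
\[
\gamma T_N\|h'\|^2=\frac1{2\pi}\int_{\kappa y\in\T}|n\kappa\,\widehat{h'}(\kappa y)|^2dy .
\]
By density we may therefore assume that $\hat h(k)=(n\kappa)^{-1}H(k/\kappa)$ on $\T$, for a fixed $H\in C_c^\infty(\R;\CC^2)$. With constants depending on $H$,
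\begin{equation}\label{hdecay}
\|h\|^2\lesssim\frac1{\gamma T_N},\qquad |h_x|\lesssim\frac1{n(1+\kappa^2x^2)},\qquad \sum_x|h_x|\lesssim\frac1{n\kappa}.
\end{equation}
We use $|\la\tau_xh,\psi\ra|^2\le2|\la\tau_xh,\phi\ra|^2+2|\la\tau_xh,m\ra|^2$ and treat the two terms separately.

Let $\chi$ be the Fourier projection on $\kappa\operatorname{supp}H$. Lemma \ref{lemIto} i) with $\eta=0$ gives $\E\|\chi\phi\|^2\lesssim\kappa$. Thus
\[
\E\int_0^{TT_N}\sum_xG_x|\la\tau_xh,\phi\ra|^2dt\le8\gamma\|h\|^2\int_0^{TT_N}\E\|\chi\phi\|^2dt\lesssim\kappa .
\]
The second term is deterministic. By \eqref{hdecay} and the Cauchy--Schwarz inequality,
\[
|\la\tau_xh,m\ra|^2\lesssim\frac1{\gamma T_N}\sum_y\frac{|m_y|^2}{1+\kappa^2(x-y)^2}.
\]
Since $\phi$ is centred, $\E G_x\le D_x+4\gamma\E(|\phi_x|^2+|\phi_{x+1}|^2)$. Using $\|m\|\le1$ and $\int_0^\infty\sum_xD_x\,dt\le1$, we get
\[
\E\int_0^{TT_N}\sum_xG_x|\la\tau_xh,m\ra|^2dt\lesssim\frac1{\gamma T_N}+\int_0^T\sup_y\sum_x\frac{\theta_x(t)}{1+\kappa^2(x-y)^2}\,dt .
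\]
This tends to zero by \eqref{orders} and \eqref{spread}. We have proved \eqref{Qsmall}, and with it Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmB}}
Now $T_N=N^2$, $\gamma$ is fixed and $B\gtrsim N$. The vectors $h^K$ no longer concentrate on small wave numbers. We control the martingales with the next lemma, which is proved in Appendix \ref{a:deloc}.

\begin{lemma}\label{lemDeloc}
Under the assumptions of Theorem \ref{thmB},
\[
\lim_N\sup_{\|\psi_0\|\le1}N^{-2}\,\E\int_0^{TN^2}\sum_x|p_x|^4dt=0 .
\]
\end{lemma}

By Parseval's identity, $\sum_x|\la\tau_xh,\psi\ra|^2\le\|\hat h\|_\infty^2$. Hence $Q[h]\le8\gamma\|\hat h\|^2_\infty(\sum_x|p_x|^4)^{1/2}$, and the lemma has the following consequence:
\begin{equation}\label{crit}
\text{if $\widehat{h^K}$ and $\widehat{h^{K^*}}$ are uniformly $O(1/N)$, then $\Nc^K(N^2t)\approx0$.}
\end{equation}

The eigenvalues of $M(k)$ are
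\[
\nu_1=\frac{i\omega^2}B-\frac{\gamma\omega^4}{B^2}+O\Big(\frac{\omega^4}{B^3}\Big),\qquad \nu_2=-z-\nu_1 .
\]
Thus $\nu_1-\nu_2=iB+O(1)$ and, uniformly in $t\ge0$ and $k$,
\begin{equation}\label{strongM}
e^{tM(k)}=\diag(e^{t\nu_1},e^{t\nu_2})+O(1/B),\qquad \big(e^{tM(k)}\big)_{12}=\omega\,\frac{e^{t\nu_1}-e^{t\nu_2}}{\nu_1-\nu_2}.
\end{equation}
We also have $N^2(\bar\nu_{1,+}+\nu_{1,-})\to-\Gamma(k)$, where $\Gamma=R+iv\xi$.

\medskip\noindent\emph{Step 1: the potential energy.}
For a bounded measurable function $w$, let $K^w$ have symbol $\diag(w(k),0)$. Fix $t\le T$ and apply \eqref{ito} on $[0,N^2t]$ to $K_s=e^{(N^2t-s)M^*}K^we^{(N^2t-s)M}$. By \eqref{strongM}, the Fourier transforms of $K_sg_0$ and $K_s^*g_0$ are $O(1/B)$, uniformly in $s$ and $t$. So \eqref{crit} applies, and
\[
\Theta^{K^w}(t)\approx\int_0^tW_N(t-s)\varrho(s)\,ds,\qquad W_N(t)=4\gamma N^2\big\la e^{N^2tM}g_0,K^we^{N^2tM}g_0\big\ra .
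\]
By \eqref{strongM} again, $W_N$ is uniformly bounded and $W_N(t)\to\int_\T wRe^{-t\Gamma}\dk$ for every $t>0$. Therefore
\begin{equation}\label{pot}
\Theta^{K^w}(t)\approx\int_\T w(k)f_N(t,k)\dk,\qquad f_N(t,k):=R(k)\int_0^te^{-(t-s)\Gamma(k)}\varrho(s)\,ds .
\end{equation}

\medskip\noindent\emph{Step 2: the kinetic energy.}
Let $\rho_N=\Theta^J-\Theta^{K^1}$, which corresponds to the symbol $\diag(0,1)$. We claim that
\begin{equation}\label{repl}
\int_0^t\varrho\,ds\approx\int_0^t\rho_N\,ds .
\end{equation}
Take $\lambda>0$ independent of $N$ and let $o_\lambda=2\gamma\omega^2/(\lambda+2\gamma\omega^2)$. From \eqref{symb} and \eqref{strongM} we get $O_\lambda(k)\to\diag(0,o_\lambda(k))$, and so $4\gamma c_\lambda/\lambda\to\int_\T o_\lambda\dk$. Divide \eqref{key} by $\lambda N^2$. The martingale in \eqref{key} has second moment $O(N^2)$, so
\[
\int_0^t\Theta^{O_\lambda}ds\approx\Big(\int_\T o_\lambda\dk\Big)\int_0^t\varrho\,ds .
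\]
By Lemma \ref{lemIto} i), the upper limit of $\sup_{t\leq T,\psi_0}\E|\int_0^t(\varrho-\rho_N)ds|^2$ is at most $C\int_\T(1-o_\lambda)^2dk$, with $C$ independent of $\lambda$. Letting $\lambda\to0$ proves \eqref{repl}.

\medskip\noindent\emph{Step 3: a closed system.}
We return to $\lambda=0$. By \eqref{eps}, $|\Lambda|\ge\gamma B\sfs|\sfd|$. Hence the integrand in \eqref{c0} is $O(N^{-2})$ and \eqref{h0} is $O(1/N)$. So \eqref{crit} applies to $O_0$.

Let $k\notin\pi\Z$. Then $\Lambda/Z\to2\gamma\omega^2$. Moreover $Z\to b^2\Gamma$ if $b<\infty$, and $|Z|\to\infty$ if $b=\infty$. Put $w=R/\Gamma$ in the first case and $w=0$ in the second, so that $|w|\le1$. Formula \eqref{explicit} gives $O_0(k)\to\diag(w,1)$, and
\[
2\gamma N^2\sfp\epsilon\to\gamma\xi^2\cos^2\frac k2,\qquad \frac{2\gamma N^2\sfp\sfd^2}\Lambda\to R(1-w)-iv\xi .
\]
Here we used that $v^2\xi^2/\Gamma=R(1-w)-iv\xi$ if $b<\infty$. Since $v$ is odd, \eqref{c0} yields
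\[
4\gamma N^2c_0\to\gamma\xi^2+\int_\T R(1-w)\dk .
\]
By Lemma \ref{lemIto} i) and \eqref{pot}, $\Theta^{O_0}\approx\rho_N+\int_\T wf_N\dk$. Also $wf_N(t)=\int_0^tR(w\varrho-f_N)ds$. Inserting these facts in \eqref{key} gives
\[
\rho_N(t)\approx\int_0^t\Big(-\gamma\xi^2\varrho+\int_\T R(f_N-\varrho)\dk+\Dc\Big)ds .
\]
By \eqref{repl} we may replace $\varrho$ by $\rho_N$ here. After an integration by parts we may do the same in the definition of $f_N$, uniformly in $k$.

Up to an error $\approx0$, the pair $(\rho_N,f_N)$ thus solves the integrated Fourier transform of \eqref{system}, with zero initial data and with the source $\Dc$ in the first equation. This linear system has bounded coefficients. Gronwall's lemma and Duhamel's formula give
\[
\Theta^J\approx\rho_N+\int_\T f_N\dk\approx\int_0^t\hat P_{t-s}(\xi)\Dc(s)\,ds,
\]
which is \eqref{goal}. \qed

\subsection{Proof of Corollary \ref{cor}}
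Passing to subsequences and conditioning on $\psi_0$, we may assume that $\psi_0$ is deterministic. Its norm is bounded, so \eqref{HL} applies by homogeneity. We will check that
\begin{equation}\label{layer}
\|m(T_Ns)\|\to0\ \text{ for every }s>0,\qquad \int_0^\infty\Dc\,ds=\la\psi_0,O_0\psi_0\ra\to\hat\mu(\xi).
\end{equation}
The first limit removes the second measure in \eqref{HL}, and by \eqref{diss} it gives $\int_s^\infty|\Dc|\to0$. The Fourier transform of the third measure then tends to $\hat P_t\hat\mu$. So $\pi_N[\psi(T_Nt)]\to P_t*\mu$ vaguely in probability. The total masses converge, so the convergence is weak.

In the setting of Theorem \ref{thmA}, \eqref{life} below gives $|e^{sT_NM(k)}|^2\le\ell(k)/(sT_N)\lesssim\kappa/s$ for $\kappa\lesssim|k|\le\pi$. Together with \eqref{low} and Lemma \ref{lemCorr} i), this proves \eqref{layer}.

In the setting of Theorem \ref{thmB}, only the second component of $\hat\psi_0$ is nonzero. The first limit follows from \eqref{low}, \eqref{strongM} and $\re\nu_2\le-\gamma\omega^2/2$. The second follows from \eqref{low} and the bound $|1-O_{22}|\le\eta^2/\sfs+1/(\gamma B)$.

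It remains to give the counterexample. Fix $y>L$ and a nonzero $f\in C_c^\infty(\R)$. Take $p=0$ and $r_x=N^{-1/2}f(x/N)e^{i\kappa yx}$. Then $\mu=|f|^2du$, and $|\hat\psi_0|^2$ concentrates at distance $O(1/N)=o(\kappa)$ from $\kappa y$. So \eqref{low} holds for this $L$, and so does the first limit in \eqref{layer}. By \eqref{explicit} and \eqref{limits} below, $O_{11}(\kappa y')\to y'^4/q(y')$ locally uniformly in $y'\ne0$. The limit profile therefore has Fourier transform
\[
\frac{y^4}{y^4+i\alpha\xi y+\sigma^2\xi^2}\;e^{-t\Phi(\xi)}\hat\mu(\xi),
\]
and it differs from $P_t*\mu$. \qed

\appendix

\section{Proof of Proposition \ref{propPhi}}\label{a:Phi}

Assume first that $\sigma>0$. Put $w=iy$ and $b_\pm=(a^2\pm\alpha\xi/a)/2$. Then $b_++b_-=a^2$ and $b_+b_-=\sigma^2\xi^2$. So $b_\pm>0$ and
\[
q=(w^2+aw+b_-)(w^2-aw+b_+).
\]
The roots of the first factor lie in the left half plane, and those of the second in the right half plane. Comparing coefficients gives
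\[
\frac{-w^2}q=\frac{Cw+C'b_-}{w^2+aw+b_-}-\frac{Cw+C'b_+}{w^2-aw+b_+},\qquad
C=\frac{a^3}{2a^4+(b_+-b_-)^2},\quad C'=\frac{C(b_+-b_-)}{a^3}.
\]
Closing the contour on the left, we find $\Phi_{\sigma,\alpha}(\xi)=C\xi^2$. Since $(b_+-b_-)^2=a^4-4\sigma^2\xi^2$, this is the stated formula. The case $\sigma=0$ follows by dominated convergence, because $|q|\ge|y^4+i\alpha\xi y|$.

We have $\xi^2/(3a)\le\Phi_{\sigma,\alpha}(\xi)\le\xi^2/(2a)$, and $a$ is comparable to $(\sigma|\xi|)^{1/2}+(\alpha|\xi|)^{1/3}$ with absolute constants. This gives the behaviour at zero and at infinity. Finally $a^2=2\sigma|\xi|$ if $\alpha=0$, and $a^3=\alpha|\xi|$ if $\sigma=0$. \qed

\section{Proof of Lemma \ref{lemCorr}}\label{a:corr}

\subsection{The case $\lambda=0$}
Recall that $\Lambda=2\gamma^2\sfs\sfp^2+\sfd^2+i\gamma B\sfs\sfd$ and $\eta=\gamma\xi/n$. For $|\eta|\le|k|\le\pi$ we have $|\omega_\pm|\asymp|k|$, $|\sfd|\lesssim\gamma|k|/n$ and $|\Lambda|\gtrsim\gamma^2k^6$. If in addition $|k|\le\kappa$, then $|\sfd|\asymp\gamma|k|/n$ and
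\[
|\Lambda|\gtrsim\gamma^2\big(\sigma_N^2\kappa^4k^2+\alpha_N\kappa^3|k|^3\big)\gtrsim\gamma^2\kappa^3|k|^3 .
\]
Therefore
\begin{equation}\label{lower}
|\Lambda|\gtrsim\gamma^2|k|^3(\kappa^3+|k|^3),\qquad |\eta|\le|k|\le\pi .
\end{equation}
For $\kappa\le|k|\le\pi$, \eqref{explicit} and \eqref{eps} now give
\[
|j|\lesssim\frac1{n|k|^3},\qquad |z_-j|\lesssim\frac{k^2+B}{n|k|^3},\qquad
|1-O_{22}|\lesssim\frac1{n^2k^4}+\frac{\eta^2}{k^2},\qquad \Big|\frac{\omega_+}{\omega_-}-1\Big|\lesssim\frac{|\eta|}{|k|}.
\]
With \eqref{orders} this yields $\|O_0(k)-I\|\lesssim\kappa/|k|$. For $|k|\le\kappa$ the bound holds because $\|O_0(k)\|\le1$. This proves i).

Put $k=\kappa y$. Locally uniformly in $y\ne0$,
\begin{equation}\label{limits}
\frac{\omega_\pm}\kappa\to y,\qquad \frac{n\sfd}{\gamma\kappa}\to2\xi y,\qquad \frac\Lambda{\gamma^2\kappa^6}\to4y^2q(y).
\end{equation}
It follows that
\[
n^2\kappa^2\,\frac{\sfp\sfd^2}\Lambda\to\frac{\xi^2y^2}{q(y)},\qquad
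n\kappa\,\frac{2\gamma\sfp^2\sfd}\Lambda\to\frac{\xi y^3}{q(y)},\qquad
n\kappa\,\frac{\omega_-\sfd^2}\Lambda\to\frac{\sigma\xi^2y}{q(y)} .
\]
By \eqref{lower}, on $|\eta|\le|k|\le\pi$ these three expressions are dominated by multiples of
\[
\frac{|y|}{1+|y|^3}\in L^1,\qquad \frac{y^2}{1+|y|^3}\in L^2,\qquad \frac1{1+|y|^3}\in L^2,
\]
respectively. In \eqref{c0}, the term $1-\cos\frac\eta2$, the term with $\epsilon$ and the region $|k|\le|\eta|$ contribute $O(\eta^2)=o(1/(\gamma T_N))$. Since $\gamma T_N=n^2\kappa$, dominated convergence gives $2\gamma T_Nc_0\to\Phi(\xi)$. This proves ii).

On $|k|\le|\eta|$ the left side of \eqref{h0} is $O(|\eta|)$, because $\|O_0(k)\|\le1$ and $|\omega_\pm|\lesssim|\eta|$. After the rescaling in iii), a uniform error $O(|\eta|+|c_0|)$ has squared $L^2$ norm $O(\gamma T_N(\eta^2+|c_0|^2))=o(1)$. So $n\kappa\,\widehat{h^{O_0}}(\kappa y+\eta/2)\mathbf 1_{\kappa y\in\T}$ converges in $L^2$. The shift by $\eta/2$ can be removed, since $\eta/\kappa\to0$ and $|\widehat{h^{O_0}}|$ is periodic. This proves iii).

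\subsection{The case $\lambda=1/T_N$}
For $\omega\ne0$, the Hermitian matrix $W=\int_0^\infty e^{tM(k)^*}e^{tM(k)}dt$ solves $M^*W+WM=-I$. This means
\[
2\omega\re W_{12}=1,\qquad zW_{12}=\omega(W_{11}-W_{22}),\qquad \gamma\omega^2W_{22}=1 .
\]
Computing the trace and using \eqref{orders}, we find
\begin{equation}\label{life}
\ell(k):=\int_0^\infty|e^{tM(k)}|^2dt=\frac2{\gamma\omega^2}+\frac\gamma2+\frac{B^2}{2\gamma\omega^4},\qquad
\ell(k)\lesssim\kappa T_N\ \text{ if }|\omega(k)|\gtrsim\kappa .
\end{equation}
Let $e\in\CC^2$ be a unit vector. The Cauchy--Schwarz inequality in \eqref{symb} and the bound $(1-e^{-\lambda t})^2\le\lambda t$ give
\[
|(O_\lambda(k)-O_0(k))e|^2\le\int_0^\infty(1-e^{-\lambda t})^2\Big(-\frac d{dt}|e^{tM_-}e|^2\Big)dt\le\lambda\,\ell(k-\eta/2).
\]
This tends to zero for $k\ne0$, which proves i).

Let $(\vartheta,X)$ be as in \eqref{walk}. By \eqref{diss},
\[
4\gamma\mathbf P(\vartheta>t)=4\gamma\|e^{tM}g_0\|^2=-\frac d{dt}\int_\T|e^{tM(k)}|^2\dk .
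\]
For $\lambda'\in\{\lambda,2\lambda\}$, an integration by parts gives
\[
\frac{4\gamma}{\lambda'}\mathbf E\big[1-e^{-\lambda'\vartheta}\big]=2-\int_\T\int_0^\infty\lambda'e^{-\lambda't}|e^{tM(k)}|^2dt\dk=2+O(\kappa),
\]
because the inner integral is at most $\min\{2,\lambda'\ell(k)\}$. Using $(1-x)^2=2(1-x)-(1-x^2)$, we deduce that
\[
2\gamma T_N\,\mathbf E\big[1-e^{-\lambda\vartheta}\big]\to1,\qquad \gamma T_N\,\mathbf E\big[(1-e^{-\lambda\vartheta})^2\big]\lesssim\kappa .
\]
Now
\[
c_\lambda-c_0=\mathbf E\big[1-e^{-\lambda\vartheta}\big]-\mathbf E\big[(1-e^{-\lambda\vartheta})(1-e^{i\eta X})\big],
\]
and $\mathbf E|1-e^{i\eta X}|^2=2\re c_0\lesssim1/(\gamma T_N)$. So ii) follows from the Cauchy--Schwarz inequality. The same inequality and \eqref{diss} give
\[
\|h^{O_\lambda}-h^{O_0}\|^2\le\|(O_\lambda-O_0)g_0\|^2\le\mathbf E\big[(1-e^{-\lambda\vartheta})^2\big]=o\big(1/(\gamma T_N)\big).
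\]
Hence iii) follows from the case $\lambda=0$. \qed

\section{Proof of Lemma \ref{lemDeloc}}\label{a:deloc}

We use a functional of the classical $H_{-1}$ type. The generator is $\mathcal A+B\mathcal G+\gamma\mathcal S$, where $\mathcal A$ generates \eqref{det} with $B=0$ and $\mathcal G$ generates $\dot p=-ip$. Let $I_x=2\im(\bar p_xp_{x+1})$. From $Y_xp_x=-Y_xp_{x+1}=i(p_{x+1}-p_x)$ we get
\[
Y_x|p_{x+1}|^2=-Y_x|p_x|^2=I_x,\qquad Y_xI_x=2\big(|p_x|^2-|p_{x+1}|^2\big).
\]
Thus $\mathcal S|p_x|^2=\Delta_d|p_x|^2$, where $\Delta_d$ is the discrete Laplacian.

Fix an integer $L\geq1$. Let $V$ be the even function on $\Z$ with $V(0)=0$, $V(1)=1$ and
\[
V(x+1)-V(x)=3\max\{1-(x-1)/L,\,0\},\qquad x\ge1 .
\]
It is nonnegative and bounded. We have $\Delta_dV=2$ on $\{-1,0,1\}$ and $\Delta_dV\ge-3/L$ elsewhere. Let $F=\sum_{x,y}V(x-y)|p_x|^2|p_y|^2$. Since $I_x^2\le4|p_x|^2|p_{x+1}|^2$, on the unit ball of $\Hc$ we have
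\[
\mathcal SF=2\sum_{x,y}\Delta_dV(x-y)|p_x|^2|p_y|^2-2\sum_xI_x^2\ \ge\ 4\sum_x|p_x|^4-\frac6L .
\]
Moreover $\mathcal GF=0$ and $\mathcal AF=\re U$, where
\[
U=4\sum_{x,y}V(x-y)|p_y|^2\,\bar p_x(r_x-r_{x-1}),\qquad \mathcal GU=iU .
\]
The function $U$ is a continuous quartic polynomial on $\Hc$. As $\sum_x\Pi_x\le2$, both $U$ and $(\mathcal A+\gamma\mathcal S)U$ are bounded on the unit ball, by constants that depend only on $L$ and $\gamma$. Dynkin's formula for $U$ therefore gives $|\E\int_0^tU\,ds|\le C_L(1+t)/B$. Dynkin's formula for $F$ then gives
\[
4\gamma\,\E\int_0^t\sum_x|p_x|^4ds\le\|V\|_\infty+\frac{6\gamma t}L+\frac{C_L(1+t)}B .
\]
Take $t=TN^2$ and divide by $N^2$. The lemma follows by letting $N\to\infty$ and then $L\to\infty$. \qed

\end{document}
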